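\documentclass[11pt]{elsarticle}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\FFF}{\operatorname{F}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{Ind}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Graph-wreath products and augmentation ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kropholler and Martino found sufficient conditions for a graph-wreath product to be of type $\FFF_n$. We give a short algebraic proof of their theorem, which also establishes the version for type $\FP_n$ that they conjectured. It uses one complex of ideals in the group ring of the base, and this complex is exact because it is a direct sum of chain complexes of simplices. The same complex shows that the conditions are necessary whenever the vertex group is non-trivial, so that a single argument replaces the known partial converses.
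\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Kropholler and Martino \cite[Theorem A]{KM} on finiteness conditions for graph-wreath products. The base $B$ of such a product is a graph product of groups. To each clique $\sigma$ of the graph we attach the left ideal of $\Z B$ generated by the products $\prod_{v\in\sigma}(a_v-1)$, where $a_v$ lies in the vertex group at $v$. These ideals form a complex on which the whole graph-wreath product acts. Replacing each final letter $a$ of each element of $B$ by $a-1$ produces a basis in which the complex falls apart into chain complexes of simplices. It is therefore a resolution, and the theorem, which is our Theorem A, can be read off from its terms.

Our Theorem B is the converse. It contains Theorems B, C and D of \cite{KM} and needs none of their additional hypotheses. Apart from the general facts in \S\ref{facts}, everything we use is proved here, including the normal form for graph products.

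\subsection{Historical remarks}

Cornulier \cite{Cornulier} determined which permutational wreath products are finitely presented. Bartholdi, Cornulier and Kochloukova \cite{BCK} treated their higher finiteness conditions, using an infinite tensor product of free resolutions. For general graphs, the proof of sufficiency in \cite{KM} forms a polyhedral product of Eilenberg--Mac Lane spaces, invokes its asphericity \cite{Davis,DK}, and applies Brown's criterion \cite{Brown1987} to the universal cover. A short inductive proof of asphericity can be found in \cite[\S2]{LP}. The $\FP_n$ version is left as a conjecture in \cite{KM}, on account of the signs that a chain-level version of this argument would involve.

Necessity was proved in \cite{BCK,KM} for vertex groups with infinite abelianization. The proof in \cite{KM} combines filtrations of polyhedral products, the homology of right-angled Artin groups and the collapse of a spectral sequence. Fournier-Facio, Kropholler, Lyman and Zaremsky \cite[Appendix A]{FKLZ} extended these results to all infinite vertex groups by a quasi-retraction argument. To our knowledge the general converse for finite vertex groups is new, as are the $\FP_n$ statements for general graphs.

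\subsection{Sources of the method}

The simplification comes from using the augmentation ideal of the vertex group in place of a classifying space or a free resolution. There is then no polyhedral product to construct, no asphericity theorem to prove and no action to lift. The only signs are those of the ordinary simplicial boundary.

Several ingredients have precedents. Resolutions for graph products were constructed by Dicks and Leary \cite{DL} and by Cohen \cite{Cohen}, and we claim no novelty for ours as a complex of $B$-modules. For infinite cyclic vertex groups it is the chain complex of the universal cover of the Salvetti complex. Bases adapted to the final letters of words go back to Solomon \cite{Solomon}, and were used for right-angled buildings by Davis, Dymara, Januszkiewicz and Okun \cite{DDJO}. The finite presentation in \S\ref{proofA} follows Cornulier. The induction in Proposition \ref{converse} is modelled on the treatment of the Koszul complex in \cite[\S4]{BCK}, and Lemma \ref{retract} adapts the familiar proof that type $\FP_n$ passes to retracts.

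\subsection{Finiteness conditions}\label{facts}

Modules are left modules, and unadorned tensor products are over $\Z$. A module is of \emph{type $\FP_m$} if it has a projective resolution that is finitely generated in degrees at most $m$. A group is of type $\FP_m$ if its trivial module $\Z$ is, and of \emph{type $\FFF_m$} if it has a classifying space with finite $m$-skeleton. We use the following standard facts; see \cite[\S1]{Bieri}, \cite[Chapter VIII]{Brown} and \cite[\S2]{BCK}.

\begin{itemize}
\item[(a)] Let $\dots\to M_1\to M_0\to M\to0$ be exact. If $M_j$ is of type $\FP_{n-j}$ for $0\le j\le n$, then $M$ is of type $\FP_n$. If $M$ is of type $\FP_n$, $p\le n$, and $M_j$ is of type $\FP_{n-j}$ for $j<p$, then the cokernel of $M_{p+1}\to M_p$ is of type $\FP_{n-p}$. In particular, for $n\ge1$, a group is of type $\FP_n$ if and only if its augmentation ideal is of type $\FP_{n-1}$.
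\item[(b)] Type $\FP_m$ is preserved and reflected by induction from a subgroup, and by restriction to a subgroup of finite index. A direct sum is of type $\FP_m$ if and only if all its summands are and only finitely many are non-zero.
\item[(c)] If $Y$ and $X$ are $\Z$-free modules of type $\FP_m$ for groups $S$ and $U$, then $Y\otimes X$ is of type $\FP_m$ for $S\times U$, as one sees by tensoring resolutions.
\item[(d)] For groups, both $\FFF_1$ and $\FP_1$ mean finite generation. For $n\ge2$, type $\FFF_n$ is equivalent to type $\FP_n$ together with finite presentability.
\item[(e)] A module $M$ is of type $\FP_m$ if and only if $\varinjlim\ext^k(M,N_\lambda)=0$ for all $k\le m$ and all directed systems with $\varinjlim N_\lambda=0$ \cite[Theorem 1.3]{Bieri}.
\end{itemize}
The last of these is needed only for Theorem B.

\section{Definitions and statement of results}

\subsection{Definition}

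Let a group $H$ act on a non-empty simple graph $\Gamma$, possibly inverting edges, and let $A$ be a group. Take a copy $A_v$ of $A$ for each vertex $v$. The \emph{graph product} $B$ is the free product of the $A_v$ modulo the relations $[A_u,A_v]=1$ for adjacent $u$ and $v$. The group $H$ acts on $B$ by permuting the copies, and the \emph{graph-wreath product} is
$$G=A\wr_\Gamma H=B\rtimes H.$$

A \emph{$p$-clique} is a set of $p$ pairwise adjacent vertices; we allow $p=0$. Let $L$ be the flag complex of $\Gamma$, and let $\Delta_p$ be its set of $p$-simplices, that is, the set of $(p+1)$-cliques. For a clique $\sigma$, write $H_\sigma$ and $K_\sigma$ for its setwise and pointwise stabilizers in $H$, and $A_\sigma$ for the subgroup generated by the $A_v$ with $v\in\sigma$. Killing the other vertex groups shows that $A_\sigma=\prod_{v\in\sigma}A_v$ and that this is a retract of $B$. Throughout, $n\ge1$.

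\subsection{Theorem A}
\emph{The group $G$ is of type $\FFF_n$ provided that
\begin{enumerate}
\item $H$ is of type $\FFF_n$;
\item $A$ is of type $\FFF_n$;
\item the permutation module $\Z\Delta_p$ is of type $\FP_{n-1-p}$ over $\Z H$ for $0\le p\le n-1$.
\end{enumerate}
The same holds with $\FP_n$ in place of $\FFF_n$.}

\subsection{Theorem B}
\emph{If $A$ is non-trivial, then the conditions of Theorem A are also necessary, both for type $\FFF_n$ and for type $\FP_n$.}

\medskip

The module $\Z\Delta_{p-1}$ is the direct sum of the modules $\ind_{H_\sigma}^H\Z$, one for each orbit of $p$-cliques, and $K_\sigma$ has finite index in $H_\sigma$. So by (b), condition (iii) is equivalent to the following.
\begin{itemize}
\item[(iii$'$)] For $1\le p\le n$ there are finitely many $H$-orbits of $p$-cliques, and $K_\sigma$ is of type $\FP_{n-p}$ for each $p$-clique $\sigma$.
\end{itemize}

\section{A resolution by ideals and the proof of Theorem A}

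A \emph{letter at $v$} is a non-identity element of $A_v$. A \emph{shuffle} of a word interchanges two consecutive letters at adjacent vertices. A word is \emph{reduced} if no sequence of shuffles makes two letters at the same vertex consecutive. A letter at $v$ in a word is \emph{final} if all later letters are at vertices adjacent to $v$. Shuffles do not change which letters are final. The final letters lie at distinct, pairwise adjacent vertices, and they can all be shuffled to the end.

We recall Green's normal form \cite{Green}, with the usual proof by van der Waerden's method.

\subsection{Lemma}\label{nf}
\emph{Each element of $B$ is represented by a reduced word, which is unique up to shuffles.}

\begin{proof}
A shortest representative is reduced. Let $W$ be the set of shuffle classes of reduced words. Given $v$, the members of $W$ are precisely the products $wa$, where $w\in W$ has no final letter at $v$ and $a\in A_v$ is omitted if trivial, and this expression is unique. So $A_v$ acts on $W$ by $(wa)\cdot a'=w(aa')$. This neither creates nor destroys a final letter at a neighbour of $v$, so the actions of adjacent vertex groups commute, and $B$ acts on $W$. If a reduced word represents $b$, then its class is the image of the empty word under $b$.
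\end{proof}

For $b\in B$, let $\ell(b)$ be the length of a reduced word for $b$, and let $D(b)$ be the clique formed by the vertices of its final letters. Thus $D(b)$ is empty only for $b=1$. Shuffling the final letters $a_v$ to the end, we write
$$b=t\prod_{v\in D(b)}a_v\qquad\text{and define}\qquad \hat b=t\prod_{v\in D(b)}(a_v-1)\in\Z B.$$
Then $\hat b-b$ is a linear combination of elements shorter than $b$.

Let $I_v$ be the augmentation ideal of $\Z A_v$. For a clique $\sigma$ put
$$I_\sigma=\bigotimes_{v\in\sigma}I_v\subseteq\Z A_\sigma,\qquad J_\sigma=\Z B\cdot I_\sigma=\bigoplus_{tA_\sigma\in B/A_\sigma}tI_\sigma .$$
In particular $I_\emptyset=\Z$ and $J_\emptyset=\Z B$. Note that $J_\sigma\subseteq J_\tau$ when $\tau\subseteq\sigma$.

\subsection{Lemma}\label{basis}
\emph{The elements $\hat b$ with $\sigma\subseteq D(b)$ form a $\Z$-basis of $J_\sigma$.}

\begin{proof}
They lie in $J_\sigma$, and they are independent because their longest terms are distinct. Let $0\ne x\in J_\sigma$, let $b$ be a longest element of the support of $x$, and let $v\in\sigma$. Since $x\in\Z B\cdot I_v$, its coefficients on the coset $bA_v$ sum to zero. So the support contains $ba$ for some letter $a$ at $v$. If $v\notin D(b)$ then $\ell(ba)=\ell(b)+1$, contrary to the choice of $b$. Hence $\sigma\subseteq D(b)$. We may therefore remove all the longest terms of $x$ by subtracting multiples of the given elements, and finish by induction on length.
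\end{proof}

Let $\Lambda$ be the augmented oriented chain complex of $L$, graded by number of vertices. Thus $\Lambda_p$ has one generator $e_\sigma$, defined up to sign, for each $p$-clique $\sigma$. The group $G$ acts on $\Lambda$ through $H$, and on $\Z B$ by $(bh)\cdot x=b\,hxh^{-1}$. Give $\Z B\otimes\Lambda$ the diagonal action and the differential $1\otimes\partial$, and put
$$C_p=\bigoplus_{|\sigma|=p}J_\sigma\otimes e_\sigma\ \subseteq\ \Z B\otimes\Lambda_p.$$
This is a subcomplex because $J_\sigma\subseteq J_\tau$ for $\tau\subseteq\sigma$. It is $G$-invariant because $hJ_\sigma h^{-1}=J_{h\sigma}$.

Finally, put $S_\sigma=A_\sigma\times K_\sigma\le G$, and regard $I_\sigma$ as an $S_\sigma$-module on which $K_\sigma$ acts trivially.

\subsection{Proposition}\label{res}
\emph{The augmentation of $C_0=\Z B$ gives an exact sequence of $\Z G$-modules
$$\dots\to C_2\to C_1\to C_0\to\Z\to0.$$
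If there are finitely many orbits of $p$-cliques, and $I_\sigma$ is of type $\FP_m$ over $\Z S_\sigma$ for each $p$-clique $\sigma$, then $C_p$ is of type $\FP_m$ over $\Z G$.}

\begin{proof}
By Lemma \ref{basis}, the elements $\hat b\otimes e_\sigma$ with $\sigma\subseteq D(b)$ form a $\Z$-basis of $C$. Those with a fixed $b$ span a copy of the augmented chain complex of the simplex $D(b)$, which is exact if $b\ne1$. For $b=1$ they span a copy of $\Z$ in degree $0$, which the augmentation maps isomorphically onto $\Z$. This proves exactness.

The group $G$ permutes the summands $tI_\sigma\otimes e_\sigma$ of $C_p$ as it permutes the pairs $(tA_\sigma,\sigma)$, and the stabilizer of $(A_\sigma,\sigma)$ is $A_\sigma H_\sigma$. Hence
$$C_p\cong\bigoplus_\sigma\ind_{A_\sigma H_\sigma}^G(I_\sigma\otimes e_\sigma),$$
with one term for each orbit of $p$-cliques. The subgroup $S_\sigma$ has finite index in $A_\sigma H_\sigma$, and as an $S_\sigma$-module $I_\sigma\otimes e_\sigma$ is $I_\sigma$. Now apply (b).
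\end{proof}

\subsection{Proof of Theorem A}\label{proofA}

Suppose that $H$ and $A$ are of type $\FP_n$ and that (iii$'$) holds. Let $\sigma$ be a $p$-clique with $0\le p\le n$. Then $K_\sigma$ is of type $\FP_{n-p}$; for $p=0$ this is the hypothesis on $H$. Each $I_v$ is of type $\FP_{n-1}$ over $\Z A_v$, so by (c) the module $I_\sigma=(\bigotimes_{v\in\sigma}I_v)\otimes\Z$ is of type $\FP_{n-p}$ over $\Z S_\sigma$. By Proposition \ref{res}, $C_p$ is of type $\FP_{n-p}$. Hence $G$ is of type $\FP_n$, by (a).

By (d), it remains to present $G$ finitely when $n\ge2$ and $H$ and $A$ are finitely presented. Choose representatives $v_1,\dots,v_r$ for the orbits of vertices, and representatives of the form $\{v_i,hv_j\}$ for the finitely many orbits of edges. Let $\widetilde G$ be the quotient of $H*A_{v_1}*\dots*A_{v_r}$ by the relations
$$[H_{v_i},A_{v_i}]=1,\qquad [A_{v_i},hA_{v_j}h^{-1}]=1,$$
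one for each chosen vertex and edge. The subgroups in these relations are finitely generated, so $\widetilde G$ is finitely presented. By the first relations, the conjugate of $a\in A_{v_i}$ by $h\in H$ depends only on $a$ and $hv_i$. This defines a homomorphism $A_v\to\widetilde G$ for every vertex $v$, compatibly with the action of $H$. Conjugating the second relations shows that the images commute across every edge. We obtain a homomorphism $G\to\widetilde G$ inverse to the natural map $\widetilde G\to G$. \qed

\section{Retracts of modules and the proof of Theorem B}

We shall show that each $I_\sigma$ is, in the following sense, a retract of a cokernel in the resolution $C$.

\subsection{Lemma}\label{retract}
\emph{Let $S\le T$ be groups. Let $\Phi$ be an exact functor from $S$-modules to $T$-modules which commutes with direct limits, and let $r_M\colon\Phi M\to M$ be an $S$-map natural in $M$. Suppose that the identity of an $S$-module $Y$ factors as
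$$Y\xrightarrow{\ i\ }Z\xrightarrow{\ f\ }\Phi Y\xrightarrow{\ r_Y\ }Y,$$
where $Z$ is a $T$-module of type $\FP_m$, $i$ is an $S$-map and $f$ is a $T$-map. Then $Y$ is of type $\FP_m$ over $\Z S$.}

\begin{proof}
Consider the maps
$$\ext^k_{\Z S}(Y,M)\to\ext^k_{\Z T}(Z,\Phi M)\to\ext^k_{\Z S}(Y,M),$$
which are natural in $M$. The first applies $\Phi$ to an extension and pulls back along $f$. The second restricts to $S$, pulls back along $i$ and pushes out along $r_M$. By naturality of $r$, the composite sends $\xi$ to $r_M\circ\Phi(\xi)\circ fi=\xi\circ r_Yfi=\xi$. If $\varinjlim M_\lambda=0$ then $\varinjlim\Phi M_\lambda=0$, so criterion (e) passes from $Z$ to $Y$.
\end{proof}

\subsection{Corollary}\label{factor}
\emph{Let $Y$ be an $S$-module and $X$ a non-zero $\Z$-free $U$-module. If $Y\otimes X$ is of type $\FP_m$ for $S\times U$, then $Y$ is of type $\FP_m$ for $S$.}

\begin{proof}
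Choose $x\in X$ and an additive map $\phi\colon X\to\Z$ with $\phi(x)=1$. Take $\Phi M=M\otimes X$, $r=1\otimes\phi$, $i(y)=y\otimes x$ and $f=\mathrm{id}$.
\end{proof}

\subsection{Proposition}\label{converse}
\emph{Suppose that $A\ne1$ and that $G$ is of type $\FP_n$. Then for $0\le p\le n$ there are finitely many orbits of $p$-cliques, and $I_\sigma$ is of type $\FP_{n-p}$ over $\Z S_\sigma$ for each $p$-clique $\sigma$.}

\begin{proof}
We use induction on $p$. By Proposition \ref{res} we may assume that $C_j$ is of type $\FP_{n-j}$ for $j<p$. Then $Z=C_p/\partial C_{p+1}$ is of type $\FP_{n-p}$, by (a).

Fix a $p$-clique $\sigma$ and put $N=B\rtimes K_\sigma$. Killing the $A_v$ with $v\notin\sigma$ defines a retraction $\rho\colon N\to S_\sigma$, through which we regard $S_\sigma$-modules as $N$-modules. The formula
$$\pi\Bigl(\sum_\tau x_\tau\otimes e_\tau\Bigr)=\rho(x_\sigma)$$
defines an $N$-map $C_p\to I_\sigma$. The coefficient of $e_\sigma$ in a boundary lies in $\sum_{v\notin\sigma}\Z B\cdot I_v$, which $\rho$ kills. So $\pi$ descends to $Z$. The $S_\sigma$-map $i\colon I_\sigma\to Z$ induced by $y\mapsto y\otimes e_\sigma$ satisfies $\pi i=\mathrm{id}$.

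Since $Z$ is finitely generated, it is spanned by the images of the $J_\tau\otimes e_\tau$ with $\tau$ in some finite set of orbits. The map $\pi$ vanishes on these images for $\tau\ne\sigma$, and it is non-zero because $I_\sigma\ne0$. So the arbitrary $p$-clique $\sigma$ lies in one of these orbits.

Now let $\Phi M=\Z G\otimes_{\Z N}M$, let $r_M$ be the projection onto the summand $1\otimes M$, and define
$$f\colon Z\to\Phi I_\sigma,\qquad f(z)=\sum_{gN\in G/N}g\otimes\pi(g^{-1}z).$$
This sum is finite. Indeed, $G/N=H/K_\sigma$, and the term for $hK_\sigma$ vanishes unless $h\sigma$ is one of the finitely many cliques occurring in a chosen representative of $z$. Each such clique arises from at most $p!$ cosets. Thus $f$ is a $G$-map, and $rfi=\pi i=\mathrm{id}$. Lemma \ref{retract} shows that $I_\sigma$ is of type $\FP_{n-p}$.
\end{proof}

\subsection{Proof of Theorem B}

Let $G$ be of type $\FP_n$. Apply Corollary \ref{factor} to the modules $I_\sigma=(\bigotimes_{v\in\sigma}I_v)\otimes\Z$ of Proposition \ref{converse}. The last factor shows that $K_\sigma$ is of type $\FP_{n-p}$ for each $p$-clique $\sigma$ with $p\le n$. This gives (iii$'$), and for $p=0$ it says that $H$ is of type $\FP_n$. For $\sigma=\{v\}$, the first factor shows that $I_v$ is of type $\FP_{n-1}$, so $A$ is of type $\FP_n$.

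By (d), it remains to show that $H$ and $A$ are finitely presented if $G$ is. We already know that both are finitely generated and that there are finitely many orbits of vertices. So $H$ is obtained from $G$ by killing finitely many elements, and is finitely presented. Write $A=E/R$ with $E$ free of finite rank. The group $E\wr_\Gamma H$ is finitely generated, so the kernel of its map onto $G$ is finitely generated as a normal subgroup. This kernel is the normal closure of the copies of $R$, and hence of the copies of some finite subset $R_0\subseteq R$. For $A'=E/\langle\!\langle R_0\rangle\!\rangle$, the map $A'\wr_\Gamma H\to G$ is therefore an isomorphism. Restricting it to a vertex group gives $A'\cong A$. \qed

\section{Closing remarks}

\subsection{The earlier converses}

Condition (iii$'$) implies that $H$ acts cocompactly on the $(n-1)$-skeleton of $L$. So our two theorems give \cite[Theorem B]{KM} without its hypothesis on stabilizers, and \cite[Theorem C]{KM} without its hypothesis on the abelianization. If $H$ is polycyclic-by-finite, then all its subgroups are of type $\FFF_\infty$. Conditions (i) and (iii$'$) then reduce to cocompactness, and we recover \cite[Theorem D]{KM}.

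Kropholler and Martino suggested that, for some vertex groups with finite abelianization, it might suffice to impose (iii) over suitable finite fields. Theorem B shows that the integral condition is always needed. In particular we have the following.

\subsection{Corollary}
\emph{The group $(\Z/2\Z)\wr_\Gamma H$ is of type $\FFF_n$ if and only if $\Z\wr_\Gamma H$ is, and likewise for type $\FP_n$.}

\end{document}
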